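\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\fX}{\mathfrak X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
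\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\id}{id}

\title{Generic Sobolev instability for periodic transport equations\\ beyond dimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the growth of Sobolev norms for transport equations with time-periodic coefficients, without any hyperbolicity assumption. For a generic smooth perturbation of a resonant transport equation on the three-dimensional torus, we prove exponential growth for an open set of amplitudes accumulating at zero. In higher dimensions the same holds unless the resonant part of the perturbation is itself exponentially unstable. We also prove that, on every closed manifold, polynomial growth occurs for an open and dense set of time-periodic vector fields. The exponential results rest on a $C^\infty$ closing lemma for time-one maps, which applies to all flows in dimension three and to all flows with zero Lyapunov exponents.
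\end{abstract}

\section{Introduction and main results}

This article asks whether a typical periodic forcing of a transport equation sends energy to high frequencies. We begin with the resonant problem on the torus, where the question arose, and then state the results on general manifolds.

Let $\T=\R/2\pi\Z$, $\nu\in\Z^n$ and $V\in C^\infty(\T^{n+1};\R^n)$. Consider
\begin{equation}\label{eq.torus}
\partial_tu=(\nu+\e V(t,x))\cdot\nabla_xu+\frac\e2\Div_x(V(t,x))\,u,\qquad x\in\T^n,\ \e>0 .
\end{equation}
The $L^2$ norm is conserved, and for $\e=0$ so is the norm $\|\cdot\|_\sigma$ of every Sobolev space $\cH^\sigma$. To first order in $\e$, the evolution is governed by the resonant vector field
\[
\langle V\rangle_\nu(x)=\frac1{2\pi}\int_0^{2\pi}V(t,x-t\nu)\,dt .
\]
Rivi\`ere and Rotolo \cite{RR} proved that \eqref{eq.torus} has exponentially growing solutions for small $\e$ when $\langle V\rangle_\nu$ is Morse--Smale and $n\geq2$. For $n=2$ this covers generic $V$, by Peixoto's theorem. For $n\geq3$, Morse--Smale fields are not dense, and the behaviour of a generic perturbation was left open. That is the problem treated here.

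We call a transport equation \emph{exponentially unstable} if there is $c>0$ such that, for every $\sigma>0$, a dense set of initial data in $\cH^\sigma$ gives solutions with
\[
\|u(t)\|_\sigma\geq e^{c\sigma t}\qquad\text{for all large }t .
\]
We call it \emph{strongly unstable} if, in addition, for every large $\sigma$, all data outside a closed hyperplane of $\cH^\sigma$ satisfy $\|u(t)\|_\sigma\geq e^{ct}$ for all large $t$. Spaces of smooth maps carry the $C^\infty$ topology.

\begin{theorem}\label{thm.three}
Let $n=3$ and $\nu\in\Z^3$. For every $V$ in a residual subset of $C^\infty(\T^4;\R^3)$, there is an open set $\mathcal E_V\subset(0,1)$, accumulating at $0$, such that \eqref{eq.torus} is strongly unstable for all $\e\in\mathcal E_V$.
\end{theorem}

In arbitrary dimension, one class of resonant fields plays a special role.

\begin{definition}\label{def.exc}
A smooth vector field on a closed manifold is \emph{exceptional} if it has no zero and no closed orbit, and if each of its ergodic invariant probability measures has both a positive and a negative Lyapunov exponent.
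\end{definition}

There are no exceptional fields in dimension at most three (Lemma~\ref{lem.dim3}). Theorem~\ref{thm.three} is therefore a special case of the following result.

\begin{theorem}\label{thm.alln}
Let $n\geq1$ and $\nu\in\Z^n$.
\begin{enumerate}
\item[(i)] There is a residual set $\mathcal R_\nu\subset C^\infty(\T^{n+1};\R^n)$ such that, if $V\in\mathcal R_\nu$ and $\langle V\rangle_\nu$ is not exceptional, then \eqref{eq.torus} is strongly unstable for an open set of $\e$ accumulating at $0$.
\item[(ii)] If $\langle V\rangle_\nu$ is exceptional, then the resonant equation $\partial_tv=\langle V\rangle_\nu\cdot\nabla v+\frac12\Div(\langle V\rangle_\nu)v$ is exponentially unstable.
\item[(iii)] Let $\mathcal U\subset C^\infty(\T^{n+1};\R^n)$ be open and nonempty. For every sufficiently small $\e>0$, there is $V\in\mathcal U$ for which \eqref{eq.torus} is exponentially unstable.
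\end{enumerate}
\end{theorem}

Item (i) allows the resonant flow to have no closed orbit and only zero exponents. In that case there is no hyperbolicity to inherit from the normal form. The growth is created by the nonresonant part of $V$, which averaging discards.

\subsection{Periodic transport equations on manifolds}

Let $M$ be a closed connected Riemannian manifold of dimension $n\geq1$, and let $\fX(M)$ be its space of smooth vector fields. For $Z\in C^\infty(\T;\fX(M))$, consider
\begin{equation}\label{eq.M}
\partial_tu=Z_tu+\tfrac12\Div(Z_t)\,u .
\end{equation}
At a polynomial rate, we obtain generic instability with no condition on the dimension, the size of $Z$, or resonances.

\begin{theorem}\label{thm.poly}
For every $Z$ in an open and dense subset of $C^\infty(\T;\fX(M))$, there are $\gamma,\sigma_0>0$ and a residual set of initial data in $C^\infty(M)$ whose solutions to \eqref{eq.M} satisfy
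\[
\limsup_{t\to+\infty}t^{-\gamma\sigma}\|u(t)\|_\sigma=+\infty\qquad\text{for all }\sigma\geq\sigma_0 .
\]
In particular, for every $n$ and every $V$ in a residual set, this conclusion holds for \eqref{eq.torus} for an open and dense set of $\e>0$.
\end{theorem}

A hyperbolic periodic characteristic with a contracting direction is enough for strong instability. The difficulty in Theorem~\ref{thm.alln} is thus to create a periodic orbit by a $C^\infty$ small perturbation. This is a form of the smooth closing problem, the tenth on Smale's list \cite{Smale}. We solve it for time-one maps of nonexceptional flows.

\begin{theorem}\label{thm.closing}
If $X\in\fX(M)$ is not exceptional, then the time-one map of its flow is a $C^\infty$ limit of diffeomorphisms having a periodic point. In particular, this holds for every $X$ when $\dim M\leq3$.
\end{theorem}

In any dimension, the theorem applies to all flows with subexponential growth of derivatives, such as unipotent flows on compact homogeneous spaces.

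To prove it, we first perturb the time-one map only along the flow lines. The flow lines do not change, but the points at which they are sampled do. The sampling is described by a phase, which solves a differential equation on the circle. A small modulation gives this equation a negative Lyapunov exponent, so the phase becomes focused. We use this to make an orbit step over a ball of radius $\delta$ each time its flow line crosses the ball, until it returns within a high power of $\delta$ of its starting point. One local perturbation then closes the orbit.

Theorem~\ref{thm.poly} is proved separately. If all Sobolev norms grow subpolynomially, we construct a smooth approximate eigenfunction of the dynamics and use it to create a trapping region.

\begin{remark}
Our results do not give the literal analogue of the two-dimensional theorem of \cite{RR}. We do not show that $\mathcal E_V$ contains every small $\e$, and we do not estimate $c$ in terms of $\e$. For $n\geq4$ we do not know whether item (i) extends to exceptional fields. In Theorem~\ref{thm.poly}, both $\gamma$ and $\sigma_0$ depend on $Z$.
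\end{remark}

\subsection{Comparison with earlier results}

For most nonresonant frequencies, small perturbations of constant transport equations are reducible \cite{BLM,FGMP}. Theorem~\ref{thm.poly} shows that, under periodic forcing, boundedness of all smooth solutions in all Sobolev norms is nevertheless a nowhere dense property. So are bounds $O(t^\kappa)$ for every $\kappa>0$, which Bourgain \cite{Bourgain} proved for Schr\"odinger equations on tori with smooth potentials. Generic growth under resonant forcing was obtained for harmonic oscillators in dimension one by Maspero \cite{Maspero}, and in dimension two by Langella, Maspero and Rotolo \cite{LMR}. As in \cite{RR}, those proofs use a positive commutator for the resonant normal form, and the low dimension is used to find it.

On the dynamical side, Pugh's closing lemma \cite{Pugh} concerns the $C^1$ topology. Smooth closing lemmas are known under extra structure, for instance for Hamiltonian diffeomorphisms of surfaces \cite{AI} and for partially hyperbolic maps with one-dimensional center \cite{GS}. The latter work also pushes orbits along a one-dimensional direction, with hyperbolicity controlling the others. Here the transverse directions may all be neutral. Our focusing step is inspired by Avila's theorem on the density of positive exponents for $\mathrm{SL}(2,\R)$ cocycles \cite{Avila}. Growth gaps for iterates in dimensions one and two, related in spirit to Theorem~\ref{thm.poly}, appear in \cite{PS,AFLXZ}.

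\paragraph{Organization of the article.}
Section~\ref{sec.review} fixes notation and recalls some known results. Section~\ref{sec.closing} proves Theorem~\ref{thm.closing}. Section~\ref{sec.growth} turns dynamical information into growth of norms and proves Theorem~\ref{thm.poly}. Section~\ref{sec.torus} proves Theorems~\ref{thm.three} and~\ref{thm.alln}. Appendix~\ref{app} contains the continuous-time variant of Avila's theorem that we need.

\section{The dynamical setting}\label{sec.review}

\subsection{The monodromy}

Let $\Diff(M)$ be the group of smooth diffeomorphisms. Each $f\in\Diff(M)$ acts unitarily on $L^2(M)$ by
\[
U_fu=(u\circ f^{-1})\,(\Jac f^{-1})^{1/2}.
\]
If $\Phi_t$ is the isotopy generated by $-Z_t$, the solution of \eqref{eq.M} is $u(t)=U_{\Phi_t}u(0)$. We call $f_Z=\Phi_{2\pi}$ the \emph{monodromy}. For $2\pi k\leq t\leq2\pi(k+1)$, the norms $\|u(t)\|_\sigma$ and $\|U_{f_Z}^ku(0)\|_\sigma$ are comparable, uniformly in $k$. It is therefore enough to study the powers of $U_{f_Z}$.

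\begin{lemma}\label{lem.open}
The map $Z\mapsto f_Z$ is continuous and open from $C^\infty(\T;\fX(M))$ to $\Diff(M)$.
\end{lemma}

\begin{proof}
Continuity is standard. A diffeomorphism close to $f_Z$ has the form $x\mapsto f_Z(\exp_x\xi(x))$ with $\xi\in\fX(M)$ small. Let $\psi$ be smooth, equal to $0$ near $0$ and to $1$ near $2\pi$. The generator of $x\mapsto\Phi_t(\exp_x(\psi(t)\xi(x)))$ equals $-Z_t$ near both ends of $[0,2\pi]$, so it extends periodically. It tends to $-Z$ as $\xi\to0$.
\end{proof}

Let $\cP\subset\Diff(M)$ be the open set of diffeomorphisms having a hyperbolic periodic point with a multiplier of modulus less than one.

\begin{lemma}\label{lem.P}
If $f\in\Diff(\T^n)$ is isotopic to the identity and has a periodic point, then $f\in\overline\cP$.
\end{lemma}

\begin{proof}
A local perturbation makes the periodic point hyperbolic, hence persistent. Let $m$ be its period. By the Kupka--Smale theorem, we may then assume that all fixed points of $f^m$ are hyperbolic. As $f^m$ preserves orientation, every source has index $(-1)^n$. The Lefschetz number of $f^m$ is zero, so some fixed point is not a source.
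\end{proof}

\subsection{Lyapunov exponents}

We write $\varphi^s$ for the flow of $X\in\fX(M)$, and $x_s=\varphi^s(x)$. Let $\mu$ be an ergodic invariant probability measure. If all its exponents are nonnegative, Oseledets regularity gives, for $\mu$-almost every $x$,
\begin{equation}\label{eq.tempered}
\sup_{0\leq s\leq t\leq L}\log\|D\varphi^{s-t}(x_{-s})\|=o(L)\qquad(L\to\infty).
\end{equation}
We also use Katok's closing theorem \cite{Katok} in its version for flows \cite{LY,LLL}. It says that if $X$ has no zero, and $0$ is a simple exponent of some ergodic measure, then $X$ has a closed orbit.

\begin{lemma}\label{lem.dim3}
If $\dim M\leq3$, no vector field on $M$ is exceptional.
\end{lemma}

\begin{proof}
An ergodic measure of an exceptional field has a positive exponent, a negative exponent, and a zero exponent in the flow direction. By Katok's theorem the zero exponent is not simple. Hence $\dim M\geq4$.
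\end{proof}

\subsection{Trapping regions and near-critical values}

A \emph{trapping region} for $f$ is an open set $O\neq\emptyset,M$ with $f(\overline O)\subset O$. The set $\cT$ of diffeomorphisms having one is open. It is invariant under inversion, since $M\setminus\overline O$ is then a trapping region for $f^{-1}$.

To build trapping regions we use the following case of Yomdin's quantitative Sard theorem \cite{Yomdin}.

\begin{lemma}[Yomdin]\label{lem.yomdin}
There is $C=C(M)$ such that, if $\psi:M\to\R$ satisfies $\|\psi\|_{C^{n+1}}\leq1$ and $0<\rho<1$, then $\psi(\{|\nabla\psi|\leq\rho^n\})$ is covered by at most $C\rho^{-n}$ intervals of length $\rho^{n+1}$.
\end{lemma}

\section{Construction of periodic points}\label{sec.closing}

We prove Theorem~\ref{thm.closing} by contradiction. Throughout this section, $X$ is not exceptional, and we assume that
\begin{equation}\label{eq.H}
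\text{for some $r\geq1$, no element of a $C^r$ neighborhood $\mathcal N\subset\Diff(M)$ of $\varphi^1$ has a periodic point.}
\end{equation}
Then $X$ has no zero. It has no closed orbit either, since otherwise $\varphi^\tau$ would have periodic points for a dense set of $\tau$. So there is an ergodic measure $\mu$ whose exponents are all nonnegative or all nonpositive. Replacing $X$ by $-X$ if necessary, we assume that they are all nonnegative.

\subsection{Perturbations along the flow lines}

By compactness, there is $c_0>0$ with $d(x,x_t)\geq c_0|t|$ for $|t|\leq1$, and
\[
\rho(T):=\min\{d(x,x_t):x\in M,\ 1\leq t\leq T\}>0\qquad(T\geq1).
\]
Suppose that $\delta$ is small and $2\delta\leq\rho(T)$. Two times at which an orbit segment lies in a given open ball of radius $\delta$ differ either by less than $2\delta/c_0$ or by more than $T$. These times therefore split into classes of diameter $O(\delta)$ that are more than $T$ apart. We call the classes the \emph{passages} through the ball.

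Let $0<\eta\leq1/2$. We call $F\in C^\infty(M\times\R/\Z)$ \emph{admissible} if $\|F-1\|_{C^r}\leq\eta$. Its \emph{phase equation} along the orbit of $x$ is
\begin{equation}\label{eq.phase}
\theta'(s)=F(x_s,\theta(s)),\qquad\theta(s)\in\R .
\end{equation}
For $w\in\R$, let $\tau(x)$ be the time at which the solution with $\theta(0)=w$ reaches $w+1$, and set $f_{F,w}(x)=\varphi^{\tau(x)}(x)$. Taking $\theta$ as the time variable, $f_{F,w}$ is the flow of $X/F(\cdot,\theta)$ from $\theta=w$ to $\theta=w+1$. It is thus a smooth diffeomorphism, which is $C^r$ close to $\varphi^1$ for small $\eta$, uniformly in $w$. We fix $\eta$ so small that $h\circ f_{F,w}\in\mathcal N$ for all admissible $F$, all $w$, and all $h$ in a fixed $C^r$ neighborhood of the identity.

\begin{lemma}\label{lem.criterion}
For small $\delta$, there is no solution $\theta:[a,b]\to\R$ of \eqref{eq.phase}, with $F$ admissible and $a<b$, such that:
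\begin{enumerate}
\item[(i)] $d(x_a,x_b)\leq\delta^{r+1}$ and $\theta(b)\in\theta(a)+\Z$;
\item[(ii)] $\theta$ avoids $\theta(a)+\Z$ on every passage through $B(x_b,\delta)$ other than those containing $a$ and $b$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose there is one, and let $w=\theta(a)$. The points $x_s$ with $\theta(s)\in w+\Z$ form an orbit segment of $f_{F,w}$ from $x_a$ to $x_b$. On a passage, $\theta$ is strictly increasing and varies by $O(\delta)$. Together with (ii), this shows that only the endpoints of the segment lie in $B(x_b,\delta)$.

By cutting off a translation in a chart, we get a diffeomorphism $h$ supported in this ball, with $h(x_b)=x_a$, at $C^r$ distance $O(\delta)$ from the identity. Then $x_a$ is periodic for $h\circ f_{F,w}\in\mathcal N$, contrary to \eqref{eq.H}.
\end{proof}

\subsection{Polynomial separation of orbits}

Constant functions $F$ already exclude very close returns.

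\begin{lemma}\label{lem.dioph}
There is $D\geq1$ such that $\rho(T)\geq T^{-D}$ for all $T\geq2$.
\end{lemma}

\begin{proof}
Set $\delta(t)=\frac12\min\{\rho(\log^2t),t^{-3}\}$. We claim that $d(x,x_t)>\delta(t)^{r+1}$ for all $x$ once $t$ is large.

Suppose not. During $[0,t]$ there are at most $1+t/\log^2t$ passages through $B(x_t,\delta(t))$, each of diameter $O(t^{-3})$. Consider the times $kt/m$, where $m\in[t,(1+\eta)t]$ is prime and $0<k<m$. The fractions $k/m$ are distinct, so these times are at least $1/(4t)$ apart. Each passage thus contains at most one of them. The number of available primes is asymptotic to $\eta t/\log t$, which exceeds the number of passages. Hence, for some $m$, none of the times $kt/m$ lies in a passage. Then $F\equiv m/t$ and $\theta(s)=ms/t$ contradict Lemma~\ref{lem.criterion}.

Since $\delta(\cdot)$ decreases to zero, the claim gives $\rho(T)\geq\delta(T)^{r+1}$ for large $T$. For $q(T)=\log(1/\rho(T))/\log T$, this implies
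\[
q(T)\leq\max\{q(\log^2T),\,4(r+1)\}\qquad\text{for large }T .
\]
Iterating, we see that $q$ is bounded above on $[2,\infty)$.
\end{proof}

As a consequence, we can act independently at each point of a long orbit segment, at polynomial cost.

\begin{lemma}\label{lem.extension}
Let $x\in M$, $T=b-a\geq2$ and $\beta\in C_c^\infty((a,b))$. There is $B\in C^\infty(M)$ such that $B(x_s)=\beta(s)$ for $s\in[a,b]$ and
\[
\|B\|_{C^r}\leq CT^{Dr+1}\|\beta\|_{C^r},
\]
where $C$ is independent of $x$, $T$ and $\beta$.
\end{lemma}

\begin{proof}
Every point is the center of a flow box of fixed size, with uniformly bounded coordinates. Use a partition of unity to split $\beta$ into $O(T)$ pieces, each carried by an arc of the orbit lying in the middle of such a box. In flow box coordinates, multiply each piece by a transverse cutoff of radius $cT^{-D}$ that equals one on the arc. For $c$ small, Lemma~\ref{lem.dioph} shows that the support of this product meets the orbit segment only along that arc. Its $C^r$ norm is $O(T^{Dr}\|\beta\|_{C^r})$. Let $B$ be the sum of the products.
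\end{proof}

\subsection{Focusing of the phase}

The next statement is proved in Appendix~\ref{app}.

\begin{proposition}\label{prop.exponent}
There is a real function $F_0(x,\theta)=E+\lambda p(x)\cos2\pi\theta$, with $E,\lambda\in\R$, $p\in C^\infty(M)$ and $\|F_0-1\|_{C^r}\leq\eta/10$, such that the flow of $(X,F_0)$ on $M\times\R/\Z$ has an ergodic probability measure $\hat\mu$ projecting to $\mu$ with
\[
\int\partial_\theta F_0\,d\hat\mu=-\chi<0 .
\]
\end{proposition}

Fix a $\hat\mu$-typical orbit $(x^*_s,\theta^*(s))$, and put $x^*=x^*_0$ and $A(s)=\partial_\theta F_0(x^*_s,\theta^*(s))$. Then \eqref{eq.tempered} holds at $x^*$. Birkhoff's theorem gives
\begin{equation}\label{eq.birkhoff}
\int_s^tA=-\chi(t-s)+o(L)\qquad\text{uniformly for }-L\leq s\leq t\leq0 .
\end{equation}
Since the upper local dimension of $\mu$ is at most $n$ almost everywhere, we also have
\begin{equation}\label{eq.mass}
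\mu(B(x^*,\delta))\geq\delta^{n+1}\qquad\text{for small }\delta .
\end{equation}

Let $K$ be a constant, to be fixed later, and set
\[
L=K\log(1/\delta),\qquad\kappa_0=\delta^{1/4}.
\]
For $y\in B(x^*,2\delta)$ and $\kappa\in[0,\kappa_0]$, let $P_{y,\kappa}:\R\to\R$ be the evolution from time $-L$ to time $0$ for $\theta'=F_0(y_s,\theta)+\kappa$. Define
\[
\omega_y(\kappa)=P_{y,\kappa}(\theta^*(-L)),\qquad\omega(\kappa)=\omega_{x^*}(\kappa).
\]
These functions are continuous and increasing in $\kappa$.

\begin{lemma}\label{lem.focus}
For fixed $K>0$ and small $\delta$, the following hold for all such $y$ and $\kappa$.
\begin{enumerate}
\item[(i)] $\omega(\kappa_0)-\omega(0)\leq1/4$ and $|\omega_y(\kappa)-\omega(\kappa)|\leq\delta^{3/4}$.
\item[(ii)] For $\theta$ outside a subset of $\R/\Z$ of measure at most $\delta^{\chi K/5}$,
\[
\dist\big(P_{y,\kappa}(\theta),\,\omega_y(\kappa)+\Z\big)\leq\delta^{\chi K/5}.
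\]
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $e^{o(L)}=\delta^{-o(1)}$. Let $v_j$ represent $y_{-j}$ in the exponential chart at $x^*_{-j}$. Then $v_{j+1}=D\varphi^{-1}v_j+O(|v_j|^2)$, so \eqref{eq.tempered} gives
\[
|v_j|\leq\delta^{-o(1)}\Big(\delta+\sum_{i<j}|v_i|^2\Big)\qquad(j\leq L).
\]
By induction, $d(y_s,x_s^*)\leq\delta^{1-o(1)}$ on $[-L,0]$.

Let $\theta$ be the solution defining $\omega_y(\kappa)$, and let $u=\theta-\theta^*$. Then $u(-L)=0$ and $u'=Au+O(u^2+\delta^{1/4})$. By \eqref{eq.birkhoff}, the propagator of $u'=Au$ is at most $\delta^{-o(1)}$. Duhamel's formula and a continuity argument give $|u|\leq\delta^{1/5}$ on $[-L,0]$. This proves the first half of (i).

At distance $O(\delta^{1/5})$ from the reference orbit, $\partial_\theta F_0$ differs from $A$ by $O(\delta^{1/5})=o(1/L)$. So \eqref{eq.birkhoff} remains valid for the linearized equations there. The difference of the solutions defining $\omega_y(\kappa)$ and $\omega(\kappa)$ solves such an equation, with a forcing term of size $\delta^{1-o(1)}$. This gives the second half of (i). We also obtain
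\[
q:=P'(\theta_0)=\delta^{\chi K+o(1)},\qquad\text{where }P=P_{y,\kappa},\ \theta_0=\theta^*(-L).
\]

In the variable $e^{2\pi i\theta}$, the phase equation is the Riccati equation \eqref{eq.riccati}, with $E+\kappa$ in place of $E$. Hence $P$ lifts a M\"obius map of the circle, and
\[
\sin^2\pi\big(P(\theta)-P(\theta_0)\big)=P'(\theta)P'(\theta_0)\sin^2\pi(\theta-\theta_0).
\]
Since $\int_0^1P'=1$, we have $P'\leq q^{-1/2}$ outside a set of measure at most $q^{1/2}$. There the right-hand side is at most $q^{1/2}$, and (ii) follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.closing}}

We work at two scales, $\delta$ and a much smaller $\delta_2$. Set
\[
T_1=\delta^{-n(r+1)-n-2},\qquad\delta_2=T_1^{-2D-1},\qquad T_2=T_1^2\,\delta_2^{-n(r+1)} .
\]
These are powers of $\delta$ whose exponents do not depend on $K$. We fix $K$ so large that
\begin{equation}\label{eq.K}
T_2^{Dr+1}\delta^{\chi K/5}\leq\delta,
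\end{equation}
and then let $\delta$ be small.

\paragraph{Choice of an orbit.}
Let $S(\Delta,T)$ be the set of $x$ with $d(x,x_{-k})>\Delta$ for all integers $1\leq k\leq T$. Its intersection with a set of diameter at most $\Delta$ has $\lfloor T\rfloor+1$ pairwise disjoint iterates. Therefore $\mu(S(\Delta,T))\leq C\Delta^{-n}/T$. For a fixed small $c>0$, the set
\[
S(\delta^{r+1},T_1)\ \cup\bigcup_{j\in\Z,\ 0\leq j\leq T_1}\varphi^j\big(S(c\delta_2^{r+1},T_2)\big)
\]
thus has measure $O(\delta^{n+2})$. By \eqref{eq.mass}, there is a point $z\in B(x^*,\delta/2)$ outside it. The maps $\varphi^s$, $|s|\leq1$, are uniformly Lipschitz, so $z$ has the following two properties:
\begin{enumerate}
\item[(R1)] $d(z_{-T},z)\leq\delta^{r+1}$ for some $T\in[1,T_1]$;
\item[(R2)] for every $b\in[-T_1,0]$, there is $a\in[b-T_2,b-1]$ with $d(z_a,z_b)\leq\delta_2^{r+1}$.
\end{enumerate}

Choose one time in each passage of $(z_s)_{-T\leq s\leq0}$ through $B(z,\delta)$, including the endpoints:
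\[
-T=t_0<t_1<\dots<t_m=0 .
\]
By Lemma~\ref{lem.dioph}, $t_i-t_{i-1}\geq(2\delta)^{-1/D}>L+2$. In particular $T\to\infty$ as $\delta\to0$. The points $y^i=z_{t_i}$ lie in $B(x^*,2\delta)$.

Let $\Psi_i^\kappa$ be the evolution from $t_{i-1}$ to $t_i$ for $\theta'=F_0(z_s,\theta)+\kappa$. It is increasing and commutes with integer translations. For $1\leq i\leq m$ and $\kappa\in[0,\kappa_0]$, set
\[
G_i(\kappa)=\Psi_i^\kappa\big(\omega_{y^{i-1}}(\kappa)\big)-\omega(\kappa).
\]
Its distance to $\Z$ measures whether a phase that is focused at one passage is still focused at the next. We distinguish two cases.

\paragraph{Case 1: $\dist(G_i(\kappa),\Z)\geq\delta^{1/2}$ for some $i$ and $\kappa$.}
Here the unfocused phase $w=\omega(\kappa)+G_i(\kappa)$ is reached at time $b=t_i$. We close the orbit at this phase, at scale $\delta_2$.

Take $a$ from (R2). Choose times $a=s_0<\dots<s_l=b$, one in each passage of $(z_s)_{a\leq s\leq b}$ through $B(z_b,\delta_2)$. They are more than $T_1^2$ apart, because $2\delta_2\leq\rho(T_1^2)$. Since $b-t_{i-1}\leq T_1$, the times
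\[
s_0,\ s_1,\ \dots,\ s_{l-1},\ t_{i-1},\ s_l
\]
are increasing and more than $L+2$ apart. At each of them the orbit lies in $B(x^*,2\delta)$.

We construct, from left to right, a function $\beta$ and the solution of
\[
\theta'=F_0(z_s,\theta)+\kappa+\beta(s),\qquad\theta(a)=w .
\]
Fix $\beta_0\in C_c^\infty((0,1))$, nonnegative and of integral one. Adding $\alpha\beta_0(\cdot-t)$ to $\beta$ changes $\theta(t+1)$, with derivative at least $1/2$ in $\alpha$. A bump of amplitude $O(\delta^{\chi K/5})$ can therefore produce any displacement of size $O(\delta^{\chi K/5})$.

For $t=s_1,\dots,s_{l-1},t_{i-1}$ in turn, place such a bump on $[t-L-1,t-L]$. Choose it so that $\theta(t-L)$ lies outside the excluded set of Lemma~\ref{lem.focus}(ii) for $y=z_t$. Then
\begin{equation}\label{eq.focused}
\dist\big(\theta(t),\omega_{z_t}(\kappa)+\Z\big)\leq\delta^{\chi K/5}.
\end{equation}
By Lemma~\ref{lem.focus}(i), $\theta$ stays within $2\delta^{3/4}$ of $\omega(\kappa)+\Z$ on the passages containing $s_1,\dots,s_{l-1}$. So it avoids $w+\Z$ on them.

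Place one last bump on $[t_{i-1},t_{i-1}+1]$. By \eqref{eq.focused}, we can choose it so that $\theta$ afterwards coincides, modulo $\Z$, with the solution defining $G_i(\kappa)$. Then $\theta(b)\in w+\Z$.

The bumps have disjoint supports in $(a,b)$, so $\|\beta\|_{C^r}=O(\delta^{\chi K/5})$. By Lemma~\ref{lem.extension} and \eqref{eq.K}, we have $\beta(s)=B(z_s)$ on $[a,b]$ for a function $B$ with $\|B\|_{C^r}=O(\delta)$. Hence $F=F_0+\kappa+B$ is admissible. This contradicts Lemma~\ref{lem.criterion} at scale $\delta_2$.

\paragraph{Case 2: $\dist(G_i(\kappa),\Z)<\delta^{1/2}$ for all $i$ and $\kappa$.}
Here we increase $\kappa$ until the phase gains exactly one turn, and close the orbit at scale $\delta$.

By continuity in $\kappa$, there are integers $k_i$ with $|G_i(\kappa)-k_i|<\delta^{1/2}$ on all of $[0,\kappa_0]$. Put $\widetilde\Psi_i^\kappa=\Psi_i^\kappa-k_i$ for all $\kappa\geq0$, and let $h=\kappa_0/10$. Note that $h\gg\delta^{1/2}$. We claim that
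\begin{align}
\kappa\geq\kappa_0/2,\quad\theta\geq\omega(0)-h\quad&\Longrightarrow\quad\widetilde\Psi_i^\kappa(\theta)\geq\omega(0)-\delta^{1/2},\label{eq.lower}\\
\kappa=\kappa_0/2,\quad\theta\leq\omega(\kappa_0)+h\quad&\Longrightarrow\quad\widetilde\Psi_i^\kappa(\theta)\leq\omega(\kappa_0)+\delta^{1/2}.\label{eq.upper}
\end{align}
For \eqref{eq.lower}, let $u$ be the solution under consideration minus the solution defining $G_i(0)$. Lemma~\ref{lem.focus}(i) gives $u(t_{i-1})\geq-2h$. Also $u'\geq\kappa-|u|/2\geq4h$ whenever $-2h\leq u\leq0$. So $u$ becomes nonnegative within one unit of time and stays so, which proves \eqref{eq.lower}. The same comparison with the solution defining $G_i(\kappa_0)$ proves \eqref{eq.upper}.

Let $w=\omega(0)-h/2$. Define $\theta_0(\kappa)=w$ and $\theta_i(\kappa)=\widetilde\Psi_i^\kappa(\theta_{i-1}(\kappa))$. Iterating \eqref{eq.lower} and \eqref{eq.upper} gives
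\[
w\leq\theta_m(\kappa_0/2)\leq\omega(\kappa_0)+\delta^{1/2}<w+1 .
\]
On the other hand, $|F_0-1|\leq\eta/10$ implies
\[
\theta_m(\eta/2)-\theta_m(\kappa_0/2)\geq\big(\eta/2-\kappa_0/2-\eta/5\big)T>1 .
\]
Hence $\theta_m(\kappa)=w+1$ for some $\kappa\in[\kappa_0/2,\eta/2]$. For this $\kappa$ and for $0<i<m$, we have
\[
\omega(0)-\delta^{1/2}\leq\theta_i(\kappa)<\omega(0)+1-h .
\]
The first inequality follows from \eqref{eq.lower}. If the second failed, then \eqref{eq.lower}, translated by one and iterated, would give $\theta_m(\kappa)\geq\omega(0)+1-\delta^{1/2}>w+1$.

It follows that $\dist(\theta_i(\kappa),w+\Z)\geq h/4$ for $0<i<m$. The phase varies by $O(\delta)$ on a passage, so it avoids $w+\Z$ on every intermediate passage. The function $F_0+\kappa$ is admissible, and (R1) contradicts Lemma~\ref{lem.criterion}.

\medskip
Both cases are impossible, so \eqref{eq.H} is false. Together with Lemma~\ref{lem.dim3}, this proves Theorem~\ref{thm.closing}.\qed

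\section{From the dynamics to growth of Sobolev norms}\label{sec.growth}

In this section we write $U=U_f$ and $g=f^{-1}$. We use the norms $\|u\|_\sigma=\|(1-\Delta)^{\sigma/2}u\|_{L^2}$.

\subsection{Exponential growth}

Set $\Lambda(f)=\lim_k\frac1k\log\|Dg^k\|_\infty=\inf_k\frac1k\log\|Dg^k\|_\infty$.

\begin{lemma}\label{lem.exp}
If $\Lambda(f_Z)>0$, then \eqref{eq.M} is exponentially unstable. If $f_Z\in\cP$, it is strongly unstable.
\end{lemma}

\begin{proof}
Let $f=f_Z$ and $\Lambda=\Lambda(f)$. If $a$ and $\psi$ are smooth, $\psi$ is real, and $d\psi\neq0$ on the support of $a$, then
\[
h^\sigma\|ae^{i\psi/h}\|_\sigma\longrightarrow\big\|a|d\psi|^\sigma\big\|_{L^2}\qquad(h\to0).
\]
Moreover $U^k(ae^{i\psi/h})=(U^ka)e^{i\psi\circ g^k/h}$. Letting $a$ concentrate at a suitable point, with $d\psi$ the most expanded covector, we get
\[
\|U^k\|_{\cH^\sigma\to\cH^\sigma}\geq\|Dg^k\|_\infty^\sigma\geq e^{\sigma\Lambda k}.
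\]
Choose unit vectors $v_k\in\cH^\sigma$ with $\|U^kv_k\|_\sigma\geq\frac12e^{\sigma\Lambda k}$. Given $u_0\in\cH^\sigma$ and $\alpha>0$, let $u=u_0+\sum_{k\geq1}k^{-2}\xi_kv_k$, where the $\xi_k$ are independent and uniform in $[-\alpha,\alpha]$. When the other variables are fixed, the values of $\xi_k$ for which $\|U^ku\|_\sigma\leq k^{-4}e^{\sigma\Lambda k}$ lie in an interval of length $4k^{-2}$. By the Borel--Cantelli lemma, this inequality almost surely holds for only finitely many $k$. Since $\|u-u_0\|_\sigma\leq2\alpha$, the first assertion follows with any $0<c<\Lambda/2\pi$.

Now suppose that $f^m(x)=x$ and that $Df^m(x)$ has an eigenvalue $\zeta$ with $|\zeta|<1$. Then $\Lambda>0$. The operator $U^m$ acts on the finite-dimensional space of $j$-jets at $x$, where it has the eigenvalue $z=(\Jac f^m(x))^{-1/2}\zeta^{-j}$. Take $j$ so large that $|z|>1$. An eigenvector of the transpose is a nonzero distribution $\ell$, supported at $x$, with $\ell(U^mu)=z\ell(u)$. It is continuous on $\cH^\sigma$ for $\sigma>j+n/2$. Hence $\|U^{mk}u\|_\sigma\geq C_\sigma^{-1}|z|^k|\ell(u)|$, which proves the second assertion.
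\end{proof}

\subsection{Subpolynomial growth and trapping regions}

\begin{proposition}\label{prop.slow}
Suppose that $\|U^ku\|_\sigma\leq k^{o(1)}$ as $k\to+\infty$, for every $u\in C^\infty(M)$ and every $\sigma>0$. Then $f\in\overline\cT$.
\end{proposition}

\begin{proof}
Suppose that $f\notin\overline\cT$, so that $g\notin\overline\cT$. We consider functions and tensors depending on an integer $N\to\infty$. Such a family is \emph{tame} if each of its $C^j$ norms is at most $N^{o(1)}$. It is \emph{small} if its supremum norm is $O(N^{-a})$ for some $a>0$. By interpolation, all derivatives of a tame and small family are small. Let $\Pi_R$ be the spectral projector of $-\Delta$ on $[0,R^2]$. Its rank is $O(R^n)$.

\medskip\noindent\emph{Step 1: a lower bound on the Jacobian.}
We first show that $\|U^{-k}1\|_\infty\leq k^{o(1)}$, by an argument from linear prediction theory.

Fix $\kappa>0$. Let $k$ be large, $R\geq k^\kappa$, $m=\lceil R^{n+1}\rceil$, and
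\[
u_j=R^{n+1}U^{jk}1\qquad(0\leq j\leq m).
\]
The exponents $jk$ are bounded by a fixed power of $R$. The hypothesis therefore gives $\|(1-\Pi_R)u_j\|_{L^2}=O(R^{-\infty})$. So the Gram matrix $G$ of the $u_j$ is a sum of two nonnegative matrices. The first has rank $O(R^n)$ and norm polynomial in $R$, and the second has trace $o(1)$. It follows that
\[
\log\det(I+G)=O(R^n\log R).
\]

The matrix $I+G$ is the Gram matrix of the vectors $\tilde u_j=(u_j,e_j)\in L^2\oplus\C^{m+1}$, where $(e_j)$ is the canonical basis. Its determinant is $\prod_jd_j^2$, where $d_j$ is the distance from $\tilde u_j$ to the span of $\tilde u_{j+1},\dots,\tilde u_m$. As $U$ is unitary, the matrix is Toeplitz, and so $d_0\leq d_j$ for all $j$. Therefore $d_0^2\leq\det(I+G)^{1/(m+1)}\leq2$. This means that there are $c_j\in\C$ with
\[
\sum_{j=1}^m|c_j|^2+\Big\|u_0-\sum_{j=1}^mc_ju_j\Big\|_{L^2}^2\leq1 .
\]
Apply $(1-\Pi_R)U^{-k}$ and use $U^{-k}u_j=u_{j-1}$. We obtain $\|(1-\Pi_R)U^{-k}1\|_{L^2}\leq2R^{-n-1}$ for all $R\geq k^\kappa$. Summing over dyadic $R$ gives $\|U^{-k}1\|_n=O(k^{n\kappa})$. Since $\kappa$ is arbitrary, the Sobolev embedding proves the claim.

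Now observe that
\[
(\Jac g^k)^{1/2}=U^k1=\frac1{(U^{-k}1)\circ g^k},\qquad\psi\circ g^k=\frac{U^k\psi}{U^k1}\quad(\psi\in C^\infty(M)).
\]
Thus, uniformly for $0\leq k\leq N$, the maps $g^k$ are tame and $\Jac g^k\geq N^{-o(1)}$. Let $\mathfrak g_0$ be the metric of $M$, and put
\[
v=\frac1N\sum_{k=0}^{N-1}U^k1,\qquad\mathfrak g=\frac1N\sum_{k=0}^{N-1}(g^k)^*\mathfrak g_0 .
\]
Both are positive and tame, with tame inverses. The differences $Uv-v$ and $g^*\mathfrak g-\mathfrak g$ are $O(N^{-1+o(1)})$.

\medskip\noindent\emph{Step 2: if $\psi$ is real and tame and $\psi\circ g-\psi$ is small, then $\max\psi-\min\psi$ is small.}
Suppose that $|\psi\circ g-\psi|\leq N^{-a}$, while $\max\psi-\min\psi\geq N^{-o(1)}$ along a subsequence. Apply Lemma~\ref{lem.yomdin} to $\psi/\|\psi\|_{C^{n+1}}$, with $\rho$ a small constant times the oscillation of this function. We obtain an interval $J\subset\psi(M)$ of length at least $N^{-o(1)}$ such that $|\nabla\psi|\geq N^{-o(1)}$ on $\psi^{-1}(J)$.

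Let $c$ be the midpoint of $J$, and let $h_N$ be the flow of $\nabla\psi$ at time $N^{-a/2}$. Then $h_N\to\id$ in $C^\infty$, and $h_N$ maps $\{\psi\geq c-N^{-a}\}$ into $\{\psi>c\}$. So $\{\psi>c\}$ is a trapping region for $h_N\circ g$. This contradicts $g\notin\overline\cT$.

\medskip\noindent\emph{Step 3: an approximate eigenfunction.}
In a fixed two-dimensional subspace of $C^\infty(M)$, choose $u$ orthogonal to $v$ with $\|u\|_{L^2}=1$. Let $N'=\lfloor\sqrt N\rfloor$, and define
\[
u_\alpha=\frac1{N'}\sum_{k=0}^{N'-1}e^{-ik\alpha}U^ku,\qquad Q=\frac1{N'}\sum_{k=0}^{N'-1}\langle\cdot,U^ku\rangle\,U^ku .
\]
For each $\kappa>0$ and large $N$, we have $\tr(\Pi_{N^\kappa}Q)\geq1/2$. The Cauchy--Schwarz inequality then gives $\tr Q^2\geq N^{-o(1)}$. If $\varsigma$ is the spectral probability measure of $u$ for $U$, then
\[
\int\|u_\alpha\|_{L^2}^2\,d\varsigma(\alpha)=\frac1{N'^2}\sum_{j,k}|\langle U^ju,U^ku\rangle|^2=\tr Q^2 .
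\]
We can therefore choose $\alpha=\alpha_N$ with $\|u_\alpha\|_{L^2}\geq N^{-o(1)}$.

The family $u_\alpha$ is tame, and $Uu_\alpha-e^{i\alpha}u_\alpha$ is small. The number $\langle u_\alpha,v\rangle$ is also small, because $\langle U^ku,v\rangle=\langle U^ku,v-U^kv\rangle=O(k/N)$. Let $\phi=u_\alpha/v$. It is tame and satisfies $\phi\circ g=Uu_\alpha/Uv$. Hence
\begin{equation}\label{eq.eigen}
\phi\circ g-e^{i\alpha}\phi\ \text{ is small},\qquad\inf_{c\in\C}\|\phi-c\|_\infty\geq N^{-o(1)} .
\end{equation}

\medskip\noindent\emph{Step 4: a fibration over the circle.}
By Step 2, $|\phi|^2$ has small oscillation. With \eqref{eq.eigen}, this gives $|\phi|\geq N^{-o(1)}$ everywhere. The map $\vartheta=\arg\phi:M\to\T$ is therefore tame. Moreover $\vartheta\circ g-\vartheta-\alpha$ is small, and the second part of \eqref{eq.eigen} gives $\max|d\vartheta|\geq N^{-o(1)}$.

Since $g^*\mathfrak g-\mathfrak g$ is small, Step 2 also applies to $|d\vartheta|_{\mathfrak g}^2$. Hence $|d\vartheta|\geq N^{-o(1)}$ everywhere. So $\vartheta$ is a surjective submersion, and $Y=\nabla\vartheta/|\nabla\vartheta|^2$ is a tame vector field with $d\vartheta(Y)=1$.

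Choose $R_N\in\Diff(\T)$ with an attracting periodic orbit, at $C^N$ distance at most $1/N$ from the rotation by $\alpha$. The map $R_N\circ\vartheta-\vartheta\circ g$ has a real lift $\tau$ that is tame and small. Let $g_N(x)$ be the image of $g(x)$ under the flow of $Y$ at time $\tau(x)$. The vector field $(0,\tau(x)Y(y))$ on $M\times M$ tends to zero in $C^\infty$, so $g_N\to g$ in $C^\infty$. By construction,
\[
\vartheta\circ g_N=R_N\circ\vartheta .
\]
The preimage under $\vartheta$ of a trapping region of $R_N$ is thus a trapping region of $g_N$. This again contradicts $g\notin\overline\cT$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.poly}}

The set $\mathcal W=\cT\cup(\Diff(M)\setminus\overline\cT)$ is open and dense. By Lemma~\ref{lem.open}, so is $\{Z:f_Z\in\mathcal W\}$. We check that the hypothesis of Proposition~\ref{prop.slow} fails for every $f\in\mathcal W$.

For $f\notin\overline\cT$, this is the proposition itself. If $f$ has a trapping region $O$, the open set $O\setminus f(\overline O)$ is nonempty, because $M$ is connected. Its forward images are pairwise disjoint, so its $k$-th image has volume at most $1/k$ for infinitely many $k$. For a nonzero smooth $u$ supported in it, and for these $k$,
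\[
C\|U^ku\|_n\geq\|U^ku\|_\infty\geq k^{1/2}\|u\|_{L^2}.
\]

In both cases there are $\gamma,\sigma_0>0$ and a smooth $u$ such that $k^{-\gamma\sigma_0}\|U^ku\|_{\sigma_0}$ is unbounded. By the Banach--Steinhaus theorem, the same holds for a residual set of $u\in C^\infty(M)$. For $\sigma\geq\sigma_0$, we conclude with the interpolation inequality
\[
\|U^ku\|_{\sigma_0}\leq\|u\|_{L^2}^{1-\sigma_0/\sigma}\|U^ku\|_\sigma^{\sigma_0/\sigma}.
\]

Finally, for each rational $\e>0$, the set of $V$ with $f_{\nu+\e V}\in\mathcal W$ is open and dense. For $V$ in the intersection of these sets, $\{\e>0:f_{\nu+\e V}\in\mathcal W\}$ is open and contains the positive rationals.\qed

\section{Application to resonant transport equations}\label{sec.torus}

We return to \eqref{eq.torus}, and write $f_{\e,V}=f_{\nu+\e V}$ for its monodromy.

\subsection{An exact resonant normal form}

We use the averaging step of \cite{BLM,RR}, but absorb its remainder into $V$.

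\begin{lemma}\label{lem.normal}
Let $V\in C^\infty(\T^{n+1};\R^n)$, and let $\varphi^s$ be the flow of $X=\langle V\rangle_\nu$. For small $\e$ there is $V^\e\in C^\infty(\T^{n+1};\R^n)$ such that $V^\e-V=O(\e)$ in every $C^j$ norm and $f_{\e,V^\e}=\varphi^{-2\pi\e}$.
\end{lemma}

\begin{proof}
In the variable $y=x+t\nu$, the characteristics solve $\dot y=-\e W_t(y)$, where $W_t(y)=V(t,y-t\nu)$. This change of variable preserves the monodromy, since $\nu\in\Z^n$.

The function $B_t=\int_0^t(W_s-X)\,ds$ is $2\pi$-periodic and vanishes at $t=0$. For small $\e$, the maps $H_t=\id-\e B_t$ are diffeomorphisms of $\T^n$. Differentiating in $t$ shows that the isotopy $H_t\circ\varphi^{-\e t}$ is generated by $-\e W_t^\e$, where
\[
W_t^\e=\big(W_t-\e\,DB_t\cdot X\big)\circ H_t^{-1}=W_t+O(\e).
\]
This field is periodic in time, and the isotopy equals $\varphi^{-2\pi\e}$ at $t=2\pi$. We take $V^\e(t,x)=W^\e_t(x+t\nu)$.
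\end{proof}

\subsection{Genericity and proof of Theorems~\ref{thm.three} and~\ref{thm.alln}}

Let $\mathcal U$ be an open neighborhood of $V$, and let $X=\langle V\rangle_\nu$. For all small $\e$ we have $V^\e\in\mathcal U$.

Suppose first that $X$ is exceptional. It then has an ergodic measure with a positive exponent, so $\Lambda(\varphi^{-s})>0$ for every $s>0$. By Lemma~\ref{lem.exp}, the resonant equation is exponentially unstable, and so is \eqref{eq.torus} with $V^\e$ in place of $V$. This proves (ii), and it proves (iii) in this case.

Suppose now that $X$ is not exceptional. Apply Theorem~\ref{thm.closing} to $-2\pi\e X$, and then Lemma~\ref{lem.P}. We get $\varphi^{-2\pi\e}\in\overline\cP$. By Lemmas~\ref{lem.open} and~\ref{lem.normal}, the set $\{f_{\e,V'}:V'\in\mathcal U\}$ is a neighborhood of $\varphi^{-2\pi\e}$. Hence
\begin{equation}\label{eq.dense}
\text{for every small $\e$, there is $V'\in\mathcal U$ with $f_{\e,V'}\in\cP$.}
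\end{equation}
With Lemma~\ref{lem.exp}, this completes the proof of (iii).

For $k\geq1$, let $\mathcal O_k$ be the open set of $V$ such that $f_{\e,V}\in\cP$ for some $\e\in(0,1/k)$. The boundary of an open set is closed and nowhere dense, so
\[
\mathcal R_\nu=C^\infty(\T^{n+1};\R^n)\setminus\bigcup_{k\geq1}\partial\mathcal O_k
\]
is residual. Let $V\in\mathcal R_\nu$, and suppose that $\langle V\rangle_\nu$ is not exceptional. By \eqref{eq.dense}, $V\in\overline{\mathcal O_k}$ for every $k$, and therefore $V\in\mathcal O_k$ for every $k$. The open set
\[
\mathcal E_V=\{\e\in(0,1):f_{\e,V}\in\cP\}
\]
thus accumulates at $0$. By Lemma~\ref{lem.exp}, \eqref{eq.torus} is strongly unstable for $\e\in\mathcal E_V$. This proves (i). Theorem~\ref{thm.three} follows from (i) and Lemma~\ref{lem.dim3}.\qed

\appendix

\section{A contracting phase equation}\label{app}

We prove Proposition~\ref{prop.exponent}. The only property of the flow that we use is the absence of zeros and closed orbits. The idea of using holomorphic dependence on a cone of complex parameters comes from Kotani theory and from \cite{Avila}, where cocycles over maps are treated.

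\paragraph{Choice of $p$.}
For real $p\in C^\infty(M)$, define the spectral measure $\varsigma_p$ by
\[
\int(p\circ\varphi^s)\,p\,d\mu=\int e^{2\pi i\xi s}\,d\varsigma_p(\xi).
\]
For every $T$, there is an embedded flow box $\Sigma\times[0,T]$ of positive measure, on which $\mu$ is the product of a transverse measure with $ds$. Let $\psi=e^{2\pi is}\sin(\pi s/T)$ on the box and $\psi=0$ elsewhere. Then $\|(X-2\pi i)\psi\|=(\pi/T)\|\psi\|$ in $L^2(\mu)$. So $1$ belongs to the spectrum of the self-adjoint operator $X/2\pi i$.

Real smooth functions span a dense subspace of $L^2(\mu)$. We can therefore fix a real smooth $p$ with $|p|\leq1$, and a point $E_*\in\operatorname{supp}\varsigma_p$ with $|E_*-1|<\eta/20$.

\paragraph{Complex parameters.}
For $F_0=E+\lambda p\cos2\pi\theta$, the variable $\zeta=e^{2\pi i\theta}$ solves
\begin{equation}\label{eq.riccati}
\zeta'=2\pi iE\zeta+\pi i\lambda p(x_s)(1+\zeta^2).
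\end{equation}
This is the equation for $\zeta=v_1/v_2$ when
\[
v'=\pi i\begin{pmatrix}E&\lambda p(x_s)\\-\lambda p(x_s)&-E\end{pmatrix}v .
\]
Let $\mathcal L(E,\lambda)$ be the top exponent of this traceless system with respect to $\mu$. It is nonnegative and upper semicontinuous on $\C^2$.

Consider the wedge $\im E>|\im\lambda|$. On the unit circle,
\[
(\log|\zeta|)'=-2\pi\im(E+\lambda p\cos2\pi\theta)<0 .
\]
So the evolution \eqref{eq.riccati} over a unit time maps the closed unit disc into a compact subset of the open disc, uniformly in $x$ and locally uniformly in the parameters. By the Schwarz lemma, the value at time $0$ of the solution with $\zeta(-T)=0$ converges as $T\to\infty$. The limit $m(x;E,\lambda)$ is an attracting invariant section. It is holomorphic in $(E,\lambda)$, and $|m|<1$. Along it, $v_2'=-\pi i(E+\lambda pm)v_2$. Therefore
\[
\mathcal L=\pi\im W,\qquad\text{where }W(E,\lambda)=E+\lambda\int p\,m\,d\mu .
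\]
Duhamel's formula gives $m(x)=\pi i\lambda\int_0^\infty e^{2\pi iEs}p(x_{-s})\,ds+O(\lambda^2)$ for fixed $E$. Hence
\begin{equation}\label{eq.stieltjes}
\partial_\lambda^2W(E,0)=\int\frac{d\varsigma_p(\xi)}{\xi-E}\qquad(\im E>0).
\end{equation}

\paragraph{Conclusion.}
Suppose that $\mathcal L$ vanishes on a neighborhood $\Omega$ of $(E_*,0)$ in $\R^2$. By upper semicontinuity, $\im W\to0$ as $(E,\lambda)$ approaches $\Omega$ from within the wedge. Since $|m|<1$, the function $W$ is locally bounded up to $\Omega$. It thus has a distributional boundary value there, and this value is real. So $W$ and $\overline{W(\bar E,\bar\lambda)}$ are holomorphic in opposite wedges and have the same boundary value on $\Omega$.

The edge-of-the-wedge theorem \cite{Rudin} states that two such functions have a common holomorphic extension to a complex neighborhood of $\Omega$. This extension is real on $\Omega$. Thus \eqref{eq.stieltjes} extends holomorphically across an interval around $E_*$, with real values on it. By Stieltjes inversion, $\varsigma_p$ vanishes near $E_*$, contrary to our choice.

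Hence $\mathcal L(E,\lambda)>0$ for real parameters arbitrarily close to $(E_*,0)$. Choose them so that $\|F_0-1\|_{C^r}\leq\eta/10$. The cocycle then takes values in $\mathrm{SU}(1,1)$. This group is conjugate to $\mathrm{SL}(2,\R)$, with the unit circle corresponding to the real projective line. The unstable Oseledets direction is therefore a measurable invariant section of $M\times\R/\Z$. The lift $\hat\mu$ of $\mu$ to its graph is ergodic, and its exponent along the circle is $\int\partial_\theta F_0\,d\hat\mu=-2\mathcal L(E,\lambda)<0$.\qed

\end{document}
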